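\documentclass{article}
\begin{document}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{{\bf R}}
\def\Z{{\bf Z}}

\begin{center}
{\Large \bf An elementary proof of the Bolsinov--Taimanov theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction and main results}

We prove the following theorem of Bolsinov and Taimanov \cite{BT1}
using only calculus and the identity theorem for analytic functions.

\begin{theorem}
Let the matrix
$$
A = \left( \begin{array}{cc} 2 & 1 \\ 1 & 1 \end{array} \right)
$$
act on $T^2 = \R^2/\Z^2$, and let $M_A$ be obtained from the cylinder
${\cal C} = T^2 \times \R$ by the identification
$(X,z) \sim (AX,z+1)$. Then $M_A$ carries a real-analytic Riemannian
metric, with geodesic flow $F_t$, for which

i) $F_t$ is Liouville integrable with $C^\infty$ first integrals;

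ii) $F_t$ is not Liouville integrable with real-analytic first
integrals;

iii) $F_t$ has positive topological entropy;

iv) the group $\pi_1(M_A)$ grows exponentially;

v) $F_1$ preserves an embedded $2$-torus $N$ in the unit covector
bundle $SM_A$ and acts on it as the Anosov automorphism $A$.
\end{theorem}

We first fix the terminology and describe the earlier proofs.

The geodesic flow of a closed Riemannian manifold $M^n$ is the
Hamiltonian flow of $H = \frac{1}{2}|p|^2$ on $T^\ast M^n$, and its
entropy is that of $F_1$ on $SM^n = \{|p|=1\}$. Liouville
integrability means that there are $n$ Poisson commuting first
integrals whose differentials are independent on a dense open set. A
weaker version asks only for $n-1$ such integrals on $SM^n$. We prove
i) and ii) for both versions.

Kozlov \cite{K} showed that analytic integrability is impossible on
closed oriented surfaces of genus greater than one. Taimanov \cite{T}
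proved that in any dimension it forces the fundamental group to have
a commutative subgroup of finite index. Butler \cite{Butler} found
that this fails for $C^\infty$ integrals, and Bolsinov and Taimanov
adapted his construction to obtain Theorem 1.

The deep statement in Theorem 1 is ii). In \cite{BT1} it is deduced
from iv) and Taimanov's theorem, whose proof needs the Liouville
theorem, the structure theory of analytic sets and their images, and
a topological analysis of the foliation into tori. Statement ii) now
also follows from iii), since Chen and Jiang \cite{CJ} and Liu, Liu,
and Zhang \cite{LLZ} have recently shown that analytically integrable
geodesic flows have zero entropy. The first of these proofs uses
o-minimal geometry and Ma\~n\'e's formula, and the second uses
semianalytic stratifications and Lyapunov exponents. We know of no
earlier proof of ii) which avoids such general theorems.

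Our contribution is to replace them by a short induction on Taylor
coefficients (Section 3). The general theorems apply to every
analytic metric on $M_A$, while our argument treats one metric, as
Theorem 1 requires. For that metric it gives more than ii): every
analytic first integral is functionally dependent on $H$ and one
quadratic integral $Q$, with no assumption of involutivity.

Expanding an integral along an invariant set is a classical method,
due to Poincar\'e and developed by Ziglin \cite{Z}; it is also the
starting point of \cite{LLZ}. Bolsinov and Jovanovi\'c
\cite[Section 4]{BJ} remark that the monodromy of $M_A$, acting on
the plane of momenta, has only one independent analytic invariant.
For related flows, Wojtkowski \cite[Proposition 7.2]{W} excludes
analytic integrals which are constant along the torus fibres. The
point of Section 3 is that constancy along the fibres need not be
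assumed: it comes out of the same induction.

The metric, the smooth integrals, the torus $N$, and the words used
to prove iv) are those of \cite{BT1,BT2}, where the flat factor in
the integrals is credited to Butler. We verify all their properties
in Sections 2 and 4, so none of the results quoted above is used.

\section{The metric on $M_A$ and its smooth first integrals}

The matrix $A$ is symmetric, with eigenvalues
$\lambda = (3+\sqrt{5})/2 > 2$ and $\lambda^{-1}$. Choose orthonormal
linear coordinates $u,v$ on $\R^2$ in which
$A(u,v) = (\lambda u, \lambda^{-1} v)$. The fields
$\partial_u, \partial_v$, the forms $du, dv$, and the momenta
$p_u, p_v$ are globally defined for $T^2$. The analytic metric
$$
ds^2 = \lambda^{-2z} du^2 + \lambda^{2z} dv^2 + dz^2
$$
on ${\cal C}$ is preserved by $(X,z) \mapsto (AX,z+1)$, and so
defines a metric on $M_A$. Functions on $T^\ast M_A$ are the same as
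functions on $T^\ast {\cal C}$ invariant under
$$
(X,z,p_u,p_v,p_z) \mapsto (AX,z+1,\lambda^{-1}p_u,\lambda p_v,p_z).
\eqno{(1)}
$$
The Hamiltonian is
$H = \frac{1}{2}(\lambda^{2z}p_u^2 + \lambda^{-2z}p_v^2 + p_z^2)$,
so along every trajectory
$$
\dot{u} = \lambda^{2z}p_u, \quad \dot{v} = \lambda^{-2z}p_v, \quad
\dot{z} = p_z, \quad \dot{p}_u = \dot{p}_v = 0.
\eqno{(2)}
$$
Put
$$
Q = p_u p_v, \qquad J = e^{-1/Q^2} \sin\theta, \qquad
\theta = 2\pi \frac{\log |p_u|}{\log \lambda},
$$
with $J=0$ where $Q=0$.

\begin{proposition}
The functions $Q$, $J$, $H$ are commuting $C^\infty$ first integrals
on $T^\ast M_A$. Their differentials are independent on a dense open
set of full measure, both in $T^\ast M_A$ and in $SM_A$.
\end{proposition}

{\sl Proof.}
The map (1) preserves $Q$ and subtracts $2\pi$ from $\theta$, so $Q$
and $J$ are defined on $T^\ast M_A$.

Where $Q \neq 0$, each partial derivative of $J$ is a linear
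combination of terms $p_u^r p_v^s e^{-1/Q^2}\sin\theta$ and
$p_u^r p_v^s e^{-1/Q^2}\cos\theta$ with $r,s \in \Z$. Since
$1/p_u = p_v/Q$ and $1/p_v = p_u/Q$, these terms are $O(Q^2)$ on
bounded sets. Extended by zero, they are therefore differentiable,
with zero differential, at the points where $Q=0$. By induction on
the order of the derivative, $J$ is $C^\infty$.

The functions $Q$ and $J$ depend only on $p_u,p_v$, and $H$ does not
depend on $u,v$. Hence all three commute. Finally, for $Q \neq 0$,
$$
\det \frac{\partial (Q,J,H)}{\partial (p_u,p_v,p_z)} =
-\frac{2\pi}{\log\lambda}\, e^{-1/Q^2} p_z \cos\theta.
$$
In each fibre of $T^\ast{\cal C}$ the equation $Q p_z \cos\theta = 0$
defines a closed set which is a countable union of planes. Its
complement is dense and of full measure, both in the fibre and in the
unit sphere. The proposition is proved.

\begin{proposition}
The torus $N = \{z=0,\ p_u=p_v=0,\ p_z=-1\} \subset SM_A$ is
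invariant under $F_1$, and $F_1|_N = A$.
\end{proposition}

{\sl Proof.}
By (2) and conservation of $H$, we have
$F_t(X,0,0,0,-1) = (X,-t,0,0,-1)$. For $t=1$ the map (1) identifies
this point with $(AX,0,0,0,-1)$, as required.

\medskip

This establishes statements i) and v).

\section{The analytic first integrals}

\begin{lemma}
Let $c$ be a smooth function on $T^2$ with $c(AX) = \lambda^m c(X)$
for some $m \in \Z$. Then $c$ is constant, and $c=0$ if $m \neq 0$.
\end{lemma}

{\sl Proof.}
Since $A$ is a bijection, $\max|c| = \lambda^m \max|c|$. This settles
the case $m \neq 0$. If $m=0$, then $\partial_u c$ and $\partial_v c$
satisfy the hypothesis with $m=-1$ and $m=1$ respectively, so both
vanish. The lemma is proved.

\begin{proposition}
Let $E>0$, and let $f$ be a real-analytic first integral on the level
$\{H=E\} \subset T^\ast M_A$. Then $df \wedge dQ = 0$ on this level.
\end{proposition}

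{\sl Proof.}
Lift $f$ to $T^\ast{\cal C}$. On the part of the level where $p_z>0$
we have $p_z = (2E - \lambda^{2z}p_u^2 - \lambda^{-2z}p_v^2)^{1/2}$,
so $X,z,p_u,p_v$ are analytic coordinates there. Expand $f$ at
$p_u=p_v=0$:
$$
f = \sum_{j,k \geq 0} c_{jk}(X,z)\, p_u^j p_v^k.
$$
The coefficients are smooth functions on all of ${\cal C}$.
Invariance of $f$ under (1) gives
$$
c_{jk}(AX,z+1) = \lambda^{j-k} c_{jk}(X,z),
\eqno{(3)}
$$
and invariance under the flow gives, by (2),
$$
\partial_z f = -\frac{1}{p_z}\left(
\lambda^{2z} p_u\, \partial_u f + \lambda^{-2z} p_v\, \partial_v f
\right).
\eqno{(4)}
$$

We show by induction on $d=j+k$ that $c_{jk}$ is constant, and is
zero unless $j=k$. Suppose this holds in all degrees less than $d$
(for $d=0$ nothing is assumed). Then $\partial_u f$ and
$\partial_v f$ contain no terms of degree less than $d$ in $p_u,p_v$.
By (4), $\partial_z f$ contains no terms of degree $d$. Thus for
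$j+k=d$ the coefficient $c_{jk}$ does not depend on $z$, and (3)
becomes $c_{jk}(AX) = \lambda^{j-k}c_{jk}(X)$. Lemma 1 completes the
induction.

Hence $f = \sum_j c_{jj}Q^j$, with constant $c_{jj}$, on a nonempty
open set. The analytic form $df \wedge dQ$ vanishes there. The level
is a sphere bundle over $M_A$ and so is connected; therefore the form
vanishes everywhere. The proposition is proved.

\begin{corollary}
Any two analytic first integrals on $SM_A$ are everywhere dependent,
and so are any three analytic first integrals on $T^\ast M_A$.
\end{corollary}

Indeed, the set $U = \{Q p_z \neq 0\}$ is dense in $T^\ast M_A$ and
meets $SM_A$ in a dense set, and at its points the restriction of
$dQ$ to the level of $H$ is nonzero. By Proposition 3, at these
points the differential of an analytic integral on $SM_A$ is a
multiple of $dQ$, and the differential of an analytic integral on
$T^\ast M_A$ is a linear combination of $dQ$ and $dH$. This gives the
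dependence on $U$, and by continuity everywhere.

This establishes statement ii).

\section{The group $\pi_1(M_A)$ and the entropy of the flow}

\begin{proposition}
The group $\pi_1(M_A)$ has at least $2^n$ elements of word length at
most $2n$ with respect to a fixed finite set of generators.
\end{proposition}

{\sl Proof.}
Let $e_1,e_2$ be the standard basis of $\Z^2$. As the deck group of
$\R^2 \times \R \to M_A$, the group $\pi_1(M_A)$ is generated by the
translations $a,b$ by $e_1,e_2$ and by $c(X,z) = (AX,z+1)$. For
$\varepsilon_j \in \{0,1\}$, the word
$a^{\varepsilon_0} c\, a^{\varepsilon_1} c \cdots
a^{\varepsilon_{n-1}} c$ sends the origin to
$(\sum_j \varepsilon_j A^j e_1, n)$. The $u$-coordinate of this point
is $u(e_1)\sum_j \varepsilon_j \lambda^j$. Here $u(e_1) \neq 0$,
because $e_1$ is not an eigenvector of $A$, and the $2^n$ sums are
distinct, because $\lambda>2$. So the $2^n$ words represent distinct
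elements, and the proposition is proved.

\begin{proposition}
The topological entropy of $F_1$ on $SM_A$ is at least $\log\lambda$.
\end{proposition}

{\sl Proof.}
Entropy does not increase under restriction to a compact invariant
set. By Proposition 2 it is therefore enough to find, for each $n$,
at least $\lambda^n$ points of the flat torus $T^2$ any two of which
are at distance at least $1/(2\lambda)$ after applying one of
$A^0,\dots,A^n$. This is the usual computation for a toral
automorphism.

Let $e$ be a unit vector with $Ae=\lambda e$, and take the points
$\frac{1}{2} i\lambda^{-n}e$ for the integers
$0 \leq i \leq \lambda^n$. Two of them differ by $\pm te$ with
$\frac{1}{2}\lambda^{-n} \leq t \leq \frac{1}{2}$. Let $k$ be the
largest integer with $\lambda^k t \leq \frac{1}{2}$. Then
$0 \leq k \leq n$ and $\lambda^k t > 1/(2\lambda)$. A segment of
length at most $\frac{1}{2}$ is a shortest path in $\R^2/\Z^2$, so
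the images of the two points under $A^k$ are at distance
$\lambda^k t$. The proposition is proved.

\medskip

Propositions 4 and 5 give statements iv) and iii), and the proof of
Theorem 1 is complete.

\end{document}
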